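# Exact T-Duality of SO and USp Higgs Branches on K3 Orientifolds and Their N=1 Quotients

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Vafa and Zwiebach obtained the $N=1$ dualities of $SO$ and $USp$ gauge theories by assuming that T-duality takes an orientifold 7-plane on a smooth $K3$ to itself. We determine when this can happen, and construct the duality in that case. The answer depends on the discrete $B$-field $w\in H^2(K3,\mathbf Z_2)$. For $w=0$ the assumption fails: the dual O7 charge is off by four D7 branes, which is exactly the shift $\pm4$ in the dual rank. The O7 charge is preserved only if $w\ne0$ and $w^2\equiv0$ mod 4. We prove that there is then a one-to-one map of classical vacua with $N_c'=4N_f-2N_c$ and $N_f'=2N_f-\frac34N_c$. It exchanges physical D3 and D7 branes, preserves unbroken gauge groups, and is a hyperkähler isometry on irreducible instantons. The duality descends to the $N=1$ models on $K3/\mathbf Z_2$, where it can change the topology of the internal surface. In particular it takes certain Enriques orientifolds to rational elliptic ones.

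## 1. Introduction

A duality between gauge theories can sometimes be traced to a perturbative symmetry of string theory. An early proposal of this kind [1] starts from D7 branes wrapped on $K3$, with D3 branes supplying the flavors. Inverting the volume exchanges the two charges and takes $SU(N_c)$ to $SU(N_f-N_c)$. Vafa and Zwiebach [2] added an orientifold 7-plane and found
$$N_c'=2N_f-N_c\pm4,\qquad N_f'=N_f, \tag{1.1}$$
in agreement with field theory [3]. Here and below the upper sign refers to $SO(N_c)$ and the lower sign to $USp(N_c)$. Their argument has two assumptions. The T-dual of a smooth $K3$ orientifold should again be a $K3$ orientifold, and the duality should survive the $\mathbf Z_2$ quotient that leaves $N=1$ supersymmetry.

For unitary groups, T-duality on $K3$ is now well understood. Hori and Oz [4] identified it with a Fourier–Mukai transform [5,6], and found that their construction does not give the required exchange on rational surfaces. Transforms with locally free kernel were developed by Bartocci, Bruzzo and Hernández Ruipérez [7], Huybrechts [8] and Li [9].

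Less is known for $SO$ and $USp$. Hori [10] constructed the transform on $T^4$. On $K3$ a T-duality is known in the Gimon–Polchinski orbifold [11], whose gauge bundle has no vector structure [12]. The three classes of discrete $B$-fields on $K3$ are discussed in [12,13,14], and the analogous T-duality on $T^2$ in [15]. The shift by four has been explained in other string models by a jump of the orientifold charge [16]. We know of no construction of the duality for $SO$ and $USp$ bundles on a smooth $K3$, or on its $N=1$ quotients.

In this paper we settle the first assumption of [2], and establish the second for classical vacua whenever the first holds. Call $w\in H^2(X,\mathbf Z_2)$ *even* if $w\neq0$ and $w^2\equiv0$ mod 4, and *odd* if $w^2\equiv 2$ mod 4. The results are as follows.

**(A)** A T-duality exchanging D3 and D7 charges can relate two O7 planes wrapped on smooth $K3$ surfaces only if their $B$-fields are even. For $w=0$ the mismatch of O7 charges is the term $\pm4$ in (1.1).

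**(B)** Let $w$ be even and let the Ricci-flat metric on $X$ satisfy the genericity condition (4.1). There is a dual $K3$ surface $\hat X$, with even $B$-field $\hat w$, and a bijection between the Higgs vacua on $X$ and on $\hat X$ with
$$N_c'=4N_f-2N_c,\qquad N_f'=2N_f-\tfrac34N_c. \tag{1.2}$$
It takes $SO$ to $SO$ and $USp$ to $USp$, and preserves unbroken gauge groups. On irreducible instantons it is a hyperkähler isometry.

**(C)** An isometric antisymplectic involution $\sigma$ of $X$ preserving $w$ induces one, $\hat\sigma$, on $\hat X$. The duality matches instantons on $X/\sigma$ with instantons on $\hat X/\hat\sigma$, apart from those that become point-like on the other side. On irreducible instantons it is a holomorphic isometry. The topology of $\hat X/\hat\sigma$ is determined in section 6.2.

Statement (A) uses only standard properties of T-duality, listed in section 3. Statements (B) and (C) are theorems about instantons. The unitary transform on which they rest is essentially that of [7,8,9], and we include a derivation because we need it for twisted bundles and arbitrary Ricci-flat metrics.

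Our results concern classical vacua. With $N=2$ supersymmetry this is a sharp test of T-duality, since the volume of $X$ is a gauge coupling and the Higgs branch metric does not depend on it. With $N=1$ supersymmetry we do not treat quantum corrections. We also do not prove continuity of the bijection in (B) across the strata where instantons shrink. Finally, (A) does not question the field theory dualities [3]. It shows that they need more than T-duality.

## 2. The local model with a discrete $B$-field

Let $X$ be a $K3$ surface with a Ricci-flat metric, and put $\Lambda=H^2(X,\mathbf Z)$. We consider type IIB strings on $X\times\mathbf C$, with an O7 plane and $N_c/2$ physical D7 branes on $X\times\{0\}$. The orientifold projection allows $B=w/2$ with $w\in H^2(X,\mathbf Z_2)$. The local model of [2] has $w=0$.

Represent $w$ by a Čech cocycle $w_{ijk}=\pm1$. A *twisted instanton* $V$ is a collection of Hermitian bundles with anti-self-dual unitary connections on the patches, glued by parallel unitary maps with $g_{ij}g_{jk}g_{ki}=w_{ijk}$. Maps between instantons are always parallel, and every instanton is a direct sum of irreducible ones. The conjugate $\bar V$ is again twisted by $w$, while the tensor product of two twisted bundles is an ordinary bundle.

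The D7 branes carry a twisted instanton of rank $N_c$ together with a parallel antiunitary map $J$ satisfying
$$J^2=\epsilon,\qquad \epsilon=+1\ \text{for } SO,\qquad \epsilon=-1\ \text{for } USp .$$
Equivalently, they carry an instanton on a principal bundle $P$ with group $O(N_c)/\mathbf Z_2$ or $USp(N_c)/\mathbf Z_2$, whose obstruction to a vector structure is $w$. Since $H^1(X,\mathbf Z_2)=0$, isomorphisms of $P$ lift to $V$, uniquely up to sign. We do not fix an orientation of $V$, and we include all topological types of $P$ with the given $w$ and instanton number.

The charge of $V$ is its Mukai vector
$$v(V)=\mathrm{ch}(V)\sqrt{\mathrm{td}(X)}=(r,c,s)\in H^0\oplus H^2\oplus H^4 .$$
The Dirac index on $\bar V\otimes V'$ is $\chi(v,v')=rs'+sr'-c\cdot c'$. Let $L$ be a line bundle with $c_1(L)=\ell\equiv w$ mod 2. Its local square roots form a twisted line bundle $L^{1/2}$, and $V\otimes L^{1/2}$ is an ordinary bundle. The charge lattice is therefore
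$$\Gamma_w=e^{-\ell/2}H^*(X,\mathbf Z)=\Big\{\big(r,\ c-\tfrac r2\ell,\ s-\tfrac12c\cdot\ell+\tfrac r8\ell^2\big):\ r,s\in\mathbf Z,\ c\in\Lambda\Big\}. \tag{2.1}$$

A *Higgs vacuum* is an isomorphism class of pairs $(V,J)$ together with a set of D3 branes $\sum m_x\,x$, which are point-like instantons. A stack with $m_x$ Chan–Paton labels has charge $(0,0,-m_x)$. Its gauge group is $USp(m_x)$ in the $SO$ case, where $m_x$ is even, and $O(m_x)$ in the $USp$ case [17,2]. The unbroken gauge group is the product of these factors with $\mathrm{Aut}(V,J)$. As in [2] we define $N_f$ by writing the total charge as
$$v=(N_c,\,0,\,N_c-2N_f). \tag{2.2}$$
The charges of [2] are then $Q_7=r/2$ and $Q_3=-s/2$.

Let $\mathcal M$ be the set of vacua with no D3 branes and with $V$ irreducible as a complex bundle. Here $J$ is determined by $V$ up to isomorphism. Thus $\mathcal M$ is a union of components of the fixed locus of $V\mapsto\bar V$ in the moduli space of irreducible unitary instantons. With the $L^2$ metric it is a hyperkähler manifold, and if nonempty it has quaternionic dimension
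$$d=N_f(N_c\mp2)-\tfrac12N_c(N_c\mp1). \tag{2.3}$$

## 3. The O7 charge and the shift by four

The parity acts on charges by $(r,c,s)\mapsto(r,-c,s)$. We write invariant charges as $(r,s)$. Setting the middle entry of (2.1) to zero forces $r$ to be even when $w\ne0$, and leaves $s-r\ell^2/8$ in the last entry. The invariant lattice $\Gamma_w^+$ is therefore as follows.

| $B$-field | generators of $\Gamma_w^+$ | primitive pure D7 charge $(\lambda,0)$ |
|---|---|---|
| $w=0$ | $(1,0),\ (0,1)$ | $\lambda=1$ |
| $w$ even | $(2,0),\ (0,1)$ | $\lambda=2$ |
| $w$ odd | $(2,\frac12),\ (0,1)$ | $\lambda=4$ |

**The O7 charge.** The values $Q_7=\mp4$, $Q_3=\mp2$ of [2] give
$$v_O=\mp(8,-4). \tag{3.1}$$
This does not depend on $w$. Indeed, the Möbius strip pairs $v_O$ with a brane $V$, and is proportional to the difference of Dirac indices
$$\mathrm{ind}(S^2V)-\mathrm{ind}(\Lambda^2V)=4\,\mathrm{ch}_2(V)+2r=4s-2r=\chi\big((4,0,-2),v(V)\big).$$
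The flat space D7 charge then fixes the normalization in (3.1).

**The action of T-duality.** Suppose a T-duality relates two such orientifolds, with $B$-fields $w$ and $w'$. We use three properties:

1. It acts on charges by an isometry $\Gamma_w\to\Gamma_{w'}$ commuting with the parity.
2. It takes branes to branes rather than antibranes.
3. It takes the crosscap to the crosscap.

If it exchanges D3 and D7 charges, the first two properties show that it acts on the invariant plane as
$$\tau(r,s)=(-\lambda s,\,-r/\lambda),\qquad\lambda>0. \tag{3.2}$$
The primitive vector $(0,-1)$ goes to $(\lambda,0)$, which must be primitive as well. So $\lambda$ is the entry of the table for $w'$. The inverse map has the same form, so $\lambda$ is also the entry for $w$. From (3.1) and (3.2) we get $\tau(v_O)=\mp(4\lambda,-8/\lambda)$, that is,
$$\tau(v_O)-v_O=\begin{cases}\pm4\,(1,1)& w=0,\\ 0& w\ \text{even},\\ \mp4\,(2,\tfrac12)& w\ \text{odd}.\end{cases} \tag{3.3}$$
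Since $\lambda>0$, the type of O7 plane cannot change. The third property therefore holds only when $w$ is even.

**The origin of (1.1).** The prescription of [2] is to transform the total charge and subtract the charge of a geometric O7 plane. The dual branes are then assigned the charge
$$v'=\tau(v)+\big(\tau(v_O)-v_O\big).$$
For $w=0$ and $v$ as in (2.2), the first term has rank $2N_f-N_c$. The second term adds $\pm4$ copies of the wrapped D7 brane $(1,1)$, and we recover (1.1). The shift is thus precisely the failure of T-duality to preserve the O7 plane. This completes the derivation of (A).

The mismatch has a simple interpretation. In suitable units the mass of a brane is proportional to $|r\,\mathrm{Vol}-s|$, and (3.2) sends $\mathrm{Vol}$ to $1/(\lambda^2\mathrm{Vol})$. The branes $(1,1)$ and $(2,\frac12)$ in (3.3) become massless at the self-dual volume. The worldsheet theory is singular there, and the crosscap charge can jump as in [16]. For even $w$ the lattice $\Gamma_w^+$ contains no such rigid brane, since $\chi(v,v)=2rs$ is divisible by 4 and so never equals 2.

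The failure for $w=0$ also shows in the dimension formula (2.3), which changes under (1.1) by $\mp\frac32(N_c'-N_c)$. The evidence given in [2] for the assumption came from the $T^4/\mathbf Z_2$ orientifold. There is no conflict, because that model has $w=\frac12\sum_{i=1}^{16}C_i$, where the $C_i$ are the exceptional curves [12,14]. This class has square $-8$ and is even.

From now on $w$ is even. We write
$$v=(2n,0,-m),\qquad N_c=2n,\qquad 2N_f=2n+m .$$
Then $\tau$ exchanges $n$ and $m$, which is (1.2). The dimension (2.3) becomes the symmetric expression
$$d=nm\mp(n+m). \tag{3.4}$$

## 4. The dual $K3$

The dual surface should be the moduli space of the object into which a D3 brane is transformed. We therefore let $\hat X$ be the moduli space of twisted instantons $U_y$ of charge $(2,0,0)$. These are $SO(3)$ instantons with $w_2=w$ and $p_1=-8$. We assume that
$$\text{no anti-self-dual }\xi\in\Lambda\text{ has }\ \xi\equiv w\ (\mathrm{mod}\ 2)\ \text{ and }\ \xi^2=-4\ \text{or}\ -8. \tag{4.1}$$
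This excludes a locally finite union of subsets of codimension three in the moduli space of metrics.

### 4.1. Construction

Choose a lift $\ell$ of $w$ with $\ell^2>0$ and $\ell^2\equiv4$ mod 8. Such a lift exists. Adding $2e$ with $e\cdot w$ odd changes $\ell^2$ by 4 mod 8, and adding a large multiple of $4e'$ with $e'^2>0$ makes it positive without changing it mod 8.

Let $I$ be the complex structure whose Kähler class $\omega$ is proportional to the self-dual part of $\ell$. Then $\ell$ is of type $(1,1)$, and $(X,I)$ is projective because $\ell^2>0$. Give $L$ its connection with harmonic curvature. By the Donaldson–Uhlenbeck–Yau theorem [18], $V\mapsto V\otimes L^{1/2}$ identifies twisted instantons with $\omega$-polystable holomorphic bundles of slope $\ell\cdot\omega/2$. Parallel maps correspond to holomorphic maps.

The charge $(2,0,0)$ becomes $v_0=(2,\ell,\ell^2/4)$, which has $4c_2-c_1^2=8$. Suppose a torsion-free sheaf of this class were strictly slope semistable, with a rank one subsheaf of class $f$ and the same slope. Then $\xi=2f-\ell$ would be anti-self-dual with $-8\le\xi^2\le0$. Since $w$ is even, $\xi\ne0$ and $\xi^2\equiv0$ mod 4. This contradicts (4.1).

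More generally (4.1) says that $\omega$ lies on no wall for $v_0$. We can therefore choose an ample class $H$ in the same chamber, and for this class Gieseker $H$-semistability coincides with $\omega$-slope stability ([19], §4.C). All these stable sheaves are locally free. Otherwise the double dual would be stable with $\chi(v,v)\ge4$, whereas a simple sheaf on $K3$ has $\chi(v,v)\le2$.

We now use the theorem of Mukai and Orlov [5,6] (see also [20], chapters 10 and 16). Let $v_0$ be an algebraic Mukai vector of positive rank on a projective $K3$, with $\chi(v_0,v_0)=0$ and with coprime first and last components. Suppose all semistable sheaves of class $v_0$ are stable. Then their moduli space is a nonempty $K3$ surface with a universal sheaf $\mathcal E$, and
$$\Phi(F)=R\hat p_*(\mathcal E^\vee\otimes p^*F),\qquad \Phi^{-1}(F')=Rp_*(\mathcal E\otimes\hat p^*F')[2] \tag{4.2}$$
are inverse equivalences of derived categories. They induce isometries of the integral Mukai lattices. Here $p$ and $\hat p$ are the projections from $X\times\hat X$. The theorem applies because $\ell^2/4$ is odd. Thus $\hat X$ is a $K3$ surface, and its $L^2$ metric is hyperkähler.

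### 4.2. The universal bundle

Over any open set $B$ of a moduli space of irreducible $SU(r)$ instantons, small enough to carry a universal family, that family has a canonical connection on $X\times B$. Its curvature is ([21], Proposition 5.2.17; [9])
$$\mathbf F(u_1,u_2)=F_A(u_1,u_2),\qquad \mathbf F(a,u)=a(u),\qquad \mathbf F(a_1,a_2)=-2G_A\sum_\mu[a_{1\mu},a_{2\mu}]. \tag{4.3}$$
Here the $u$'s are tangent to $X$, the $a$'s are harmonic one-forms representing tangent vectors to $B$, and $G_A$ is the Green operator. The construction involves only the adjoint bundle, so it applies to twisted instantons.

A complex structure $I$ of $X$ acts on the moduli space by $a\mapsto-a\circ I$. Each expression in (4.3) is invariant under the simultaneous action of $I$ on its two arguments. So $\mathbf F$ is of type $(1,1)$ for every complex structure in the hyperkähler family. We call such a connection *hyperholomorphic*. In four real dimensions this is the same as anti-self-dual.

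The local families over $\hat X$ glue up to signs. They define a hyperholomorphic $SU(2)$ bundle $U$ on $X\times\hat X$, twisted by $w$ on $X$ and by some class $\hat w$ on $\hat X$. It has a parallel antiunitary map $j_U$ with $j_U^2=-1$.

Write $\det\mathcal E=L\boxtimes\hat L$. Locally over $\hat X$, both $\mathcal E$ and $U\otimes L^{1/2}$ are holomorphic families of the same stable bundles, so they are isomorphic. After choosing a local square root of $\hat L$, we can require the isomorphism to match determinants, which fixes it up to sign. Hence
$$\mathcal E=U\otimes L^{1/2}\otimes\hat L^{1/2},\qquad \hat w\equiv c_1(\hat L)\ \ (\mathrm{mod}\ 2). \tag{4.4}$$

The restrictions $\hat U_x=U|_{\{x\}\times\hat X}$ are twisted instantons on $\hat X$, and $\Phi(\mathcal O_x)=\hat U_x\otimes\hat L^{-1/2}$. Since $\Phi$ is an equivalence, they are irreducible and mutually non-isomorphic. They also satisfy $\chi(\hat U_x,\hat U_x)=0$, so their charge is $(2,0,0)$.

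### 4.3. The lattice and periods of $\hat X$

By (4.4), convolution with $\mathrm{ch}(U)\sqrt{\mathrm{td}(X\times\hat X)}$ is an isometry $\varphi:\Gamma_w\to\Gamma_{\hat w}$. Because $U$ is self-conjugate, $\mathrm{ch}(U)$ has components only in degrees 0, 4 and 8. Thus $\varphi$ preserves both $H^2$ and $H^0\oplus H^4$.

From $\Phi(\mathcal O_x)=\hat U_x\otimes\hat L^{-1/2}$ and $\Phi(\mathcal E_y)=\mathcal O_y[-2]$ we see that $\varphi$ exchanges $(0,0,1)$ and $(2,0,0)$. On invariant charges, therefore,
$$-\varphi(r,s)=(-2s,\,-r/2). \tag{4.5}$$
This is (3.2) with $\lambda=2$. It also shows that $\Gamma_{\hat w}^+$ is generated by $(2,0)$ and $(0,1)$, so $\hat w$ is even.

The lattice $H^2(\hat X,\mathbf Z)$ consists of the middle entries of the vectors in $\Gamma_{\hat w}$ orthogonal to $(0,0,1)$. Under $\varphi$ these correspond to the vectors in $\Gamma_w$ orthogonal to $(2,0,0)$, namely those whose last entry vanishes. In (2.1) such a vector exists for given $r$ and $c$ exactly when $c\cdot\ell\equiv r$ mod 2. Taking $r$ even and odd in turn, we find
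$$\hat\Lambda=H^2(\hat X,\mathbf Z)\cong\Lambda_w\cup\{\xi/2:\ \xi\in\Lambda,\ \xi\equiv w\ (\mathrm{mod}\ 2),\ \xi^2\equiv0\ (\mathrm{mod}\ 8)\}, \tag{4.6}$$
where $\Lambda_w=\{c\in\Lambda:\ c\cdot w\ \text{even}\}$. This is the 2-neighbor of $\Lambda$ in the sense of Kneser [22].

Finally, $\mathrm{ch}_2(U)$ is of type $(2,2)$ in every complex structure. So $\varphi$ takes holomorphic two-forms to holomorphic two-forms in each of them, and hence identifies the self-dual three-planes of $X$ and $\hat X$. The dual surface has the same periods as $X$, measured against the lattice (4.6).

## 5. Matching of Higgs branches

### 5.1. Review of the unitary case

Call an instanton on $X$ *reduced* if it has no summand $U_y$. Call one on $\hat X$ reduced if it has no summand $\hat U_x$.

Let $V$ be reduced. Then the ordinary bundle $V\otimes U_y$ has no parallel sections. On $K3$ the Weitzenböck formula shows that positive chirality zero modes are parallel, so there are none. The spaces
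$$\hat V_y=\ker\big(D:\Gamma(S^-\otimes V\otimes U_y)\to\Gamma(S^+\otimes V\otimes U_y)\big) \tag{5.1}$$
therefore have constant dimension. They form a bundle $\hat V$ on $\hat X$, twisted by $\hat w$. We give it the $L^2$ metric and the connection obtained by orthogonal projection.

In any complex structure, $\hat V_y=H^1(X,V\otimes U_y)$ and the other cohomology groups vanish. The Dolbeault complex depends holomorphically on $y$, because $U$ is hyperholomorphic. The projected connection is then compatible with the holomorphic structure on the cohomology bundle ([21], §§3.1.3, 3.2). Its curvature is of type $(1,1)$ in every complex structure, so $\hat V$ is an instanton.

Exchanging the two surfaces gives a transform $W\mapsto\check W$ of reduced instantons on $\hat X$. In the complex structure $I$, equations (4.2) and (4.4) give
$$\Phi(V\otimes L^{1/2})=\hat V\otimes\hat L^{-1/2}[-1],\qquad \Phi^{-1}(W\otimes\hat L^{-1/2})=\check W\otimes L^{1/2}[1]. \tag{5.2}$$
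The transform $\hat V$ is reduced, since
$$\mathrm{Hom}(\hat U_x,\hat V)=\mathrm{Ext}^1(\mathcal O_x,V\otimes L^{1/2})=0$$
for a locally free sheaf on a surface. The same argument applies to $\check W$.

By (5.2) the two transforms are inverse to each other on holomorphic bundles, and they are bijective on holomorphic maps. By the Donaldson–Uhlenbeck–Yau theorem the same holds for instantons and parallel maps. Thus $V\mapsto\hat V$ is an equivalence between the categories of reduced instantons on $X$ and on $\hat X$. It respects adjoints, because a map $g$ acts on (5.1) as $1\otimes g\otimes1$. As $\hat V$ is minus the index bundle, its charge is $-\varphi(v(V))$. By (4.5),
$$v(V)=(2n,0,-m)\quad\Longrightarrow\quad v(\hat V)=(2m,0,-n). \tag{5.3}$$

### 5.2. The orientifold projection

Spinors in four Euclidean dimensions have a parallel antiunitary map $j_S$, with $j_S^2=-1$, that commutes with Clifford multiplication. Given a parallel antilinear map $J$ of $V$, define
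$$\hat J=j_S\otimes J\otimes j_U . \tag{5.4}$$
This commutes with the Dirac operator, so it acts on (5.1). It is parallel for the projected connection because $j_U$ is parallel on $X\times\hat X$. If $J^2=\epsilon$, then
$$\hat J^2=(-1)\cdot\epsilon\cdot(-1)=\epsilon . \tag{5.5}$$

This is the step that needs an even $B$-field. The kernel used in [4] for $w=0$ is the ideal sheaf of the diagonal, which is not self-conjugate and has no analogue of $j_U$.

Every parallel antilinear map of $\hat V$ arises uniquely in this way. To see this, regard $J$ as a linear map $\bar V\to V$. Conjugation combined with $j_S$ and $j_U$ identifies the transform of $\bar V$ with the conjugate of $\hat V$. Under this identification $\hat J$ is the transform of the map $J$, and the claim follows from the bijectivity on maps in section 5.1.

Formula (5.4) also shows that $J$ is antiunitary with square $\epsilon$ exactly when $\hat J$ is. Likewise a unitary map intertwines $J_1$ and $J_2$ exactly when its transform intertwines $\hat J_1$ and $\hat J_2$. Hence $(V,J)\mapsto(\hat V,\hat J)$ is a bijection on isomorphism classes of reduced pairs, and
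$$\mathrm{Aut}(V,J)\cong\mathrm{Aut}(\hat V,\hat J). \tag{5.6}$$

### 5.3. D3 branes and unbroken gauge groups

Consider now an arbitrary vacuum, with D3 branes $\sum m_x\,x$. Its bundle decomposes uniquely as
$$V=V_0\oplus\bigoplus_y U_y\otimes\mathbf C^{n_y},$$
with $V_0$ reduced. Each $U_y$ is self-conjugate, so $J$ preserves the decomposition. On the summand labelled by $y$ it has the form $j_U\otimes j_y$ with $j_y^2=-\epsilon$. In the $SO$ case $n_y$ is therefore even and the summand has automorphism group $USp(n_y)$. In the $USp$ case $n_y$ is arbitrary and the group is $O(n_y)$. In both cases $j_y$ is unique up to isomorphism.

These are exactly the multiplicities and gauge groups of a stack of D3 branes. We define the dual vacuum by
$$\Big(V_0\oplus\bigoplus_yU_y\otimes\mathbf C^{n_y};\ \sum m_x\,x\Big)\ \longmapsto\ \Big(\hat V_0\oplus\bigoplus_x\hat U_x\otimes\mathbf C^{m_x};\ \sum n_y\,y\Big). \tag{5.7}$$
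By section 5.2 this is a bijection between the full sets of vacua. By (5.3) it exchanges $n$ and $m$, and by (5.6) it preserves the unbroken gauge group. A shrinking instanton on one side corresponds to a rank two bundle splitting off on the other.

### 5.4. The metric

It remains to compare the metrics. We do this for the moduli spaces of irreducible unitary instantons of charge $(2n,0,-m)$ with $m>0$, and then restrict to $\mathcal M$. The $L^2$ metrics are defined by the trace in the fundamental representation. The analogous isometry for unitary groups on $T^4$ is due to Braam and van Baal [23].

**The map is triholomorphic.** Let $B$ be a small open set in the moduli space, and let $\mathcal V$ be the family on $X\times B$ with the connection (4.3). Then $\mathcal V\otimes U$ is hyperholomorphic on $X\times\hat X\times B$. The argument following (5.1), with $\hat X\times B$ as parameter space, shows that the transformed family is hyperholomorphic.

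The mixed component of its curvature takes a tangent vector of $B$ to the corresponding variation of $\hat V$. Being of type $(1,1)$, this map commutes with each complex structure. So does the projection onto harmonic forms. The transform is therefore smooth and triholomorphic, and the same is true of its inverse.

**It preserves the holomorphic symplectic form up to a universal constant.** Put $F=V\otimes L^{1/2}$, and let $t_F:\mathrm{Ext}^2(F,F)\to\mathbf C$ be the trace defined by the holomorphic two-form of $(X,I)$. Up to a fixed factor, the holomorphic symplectic form of the $L^2$ metric is Mukai's form $t_F(\alpha\circ\beta)$ on $\mathrm{Ext}^1(F,F)$ [5]. By (5.2), the differential of the transform is the action of $\Phi$ on $\mathrm{Ext}^1$, and $\Phi$ preserves compositions.

For any simple sheaf $F$ the space $\mathrm{Ext}^2(F,F)$ is one-dimensional. Hence $t_{\Phi F}\circ\Phi=\kappa_F\,t_F$ for some number $\kappa_F$. Let $F$ be a simple bundle and $x$ any point, and take a nonzero map $f:F\to\mathcal O_x$. By Serre duality there is $g\in\mathrm{Ext}^2(\mathcal O_x,F)$ with
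$$t_F(g\circ f)=t_{\mathcal O_x}(f\circ g)\ne0 .$$
The same cyclic identity holds on $\hat X$ for $\Phi(f)$ and $\Phi(g)$. Comparing the two gives $\kappa_F=\kappa_{\mathcal O_x}$. So $\kappa_F$ is independent of $F$, and in particular of its charge.

**It is an isometry.** Let $G$ be the $L^2$ metric and $G'$ the pullback of the dual one. Both are hyperkähler for the same triple $I_1=I,\,I_2,\,I_3$. We have shown that their Kähler forms satisfy $\omega_2'+i\omega_3'=\kappa(\omega_2+i\omega_3)$ with a universal constant $\kappa$. The real part of this equation gives
$$G'(a,b)=(\mathrm{Re}\,\kappa)\,G(a,b)-(\mathrm{Im}\,\kappa)\,G(I_1a,b).$$
The last term is antisymmetric and must vanish. Hence $G'=\kappa G$ with $\kappa>0$.

Rescaling the metric of $\hat X$ leaves the instanton equations unchanged and rescales $G'$. One choice of scale therefore gives $\kappa=1$ for all charges at once. By section 5.2 the isometry takes $\mathcal M$ onto its dual. This completes the proof of (B).

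**Examples.** The tadpole-cancelling charges $(N_c,N_f)=(32,24)$ have $n=m=16$. They are fixed by (1.2), and (B) extends the self-duality of the Gimon–Polchinski model to smooth $K3$ surfaces.

For $n\ne m$ the two structure groups differ. Irreducible $SO(3)$ instantons with any given $w_2$ exist for all large instanton numbers [24]. Taking $n=1$, we find that their moduli spaces are isometric to those of $USp(2m)/\mathbf Z_2$ instantons of charge $2m+1$. Taking $n=2$ and using $SO(4)/\mathbf Z_2=SO(3)\times SO(3)$, we find moduli spaces of $SO(2m)/\mathbf Z_2$ instantons that are built from products of two $SO(3)$ moduli spaces.

## 6. $N=1$ duality as T-duality

Let $\sigma$ be an isometric involution of $X$ that preserves $w$, is holomorphic in some complex structure, and reverses the sign of the holomorphic two-form. This complex structure need not be the one used in section 4, since the transform (5.1) depends only on the metric.

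The $N=1$ model lives on $(X\times\mathbf C)/\mathbf Z_2$, and the D7 branes wrap $S=X/\sigma$, which has $h^{1,0}=h^{2,0}=0$. If $\sigma$ acts freely, $S$ is an Enriques surface. Otherwise we treat $S$ as an orbifold. Charges are counted on the cover $X$.

Let $\Lambda^\pm$ be the eigenlattices of $\sigma$. For a general invariant metric the Kähler class is general in $\Lambda^+\otimes\mathbf R$, and the period is general in $\Lambda^-\otimes\mathbf C$. Then no nonzero integral class is anti-self-dual, and (4.1) holds.

### 6.1. The transform on the quotient

Define $\hat\sigma$ by $U_{\hat\sigma(y)}\cong\sigma^*U_y$. It is an isometric involution of $\hat X$. It acts on the three complex structures as $\sigma$ does, so it too is antisymplectic. The connection (4.3) is built from the metric alone. Therefore $\sigma\times\hat\sigma$ lifts to the $SO(3)$ bundle of $U$ with its connection, and the lift is unique by irreducibility. In particular $\hat\sigma$ preserves $\hat w$. We put $\hat S=\hat X/\hat\sigma$.

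Let $(V,J)$ be reduced, with principal bundle $P$. Let $\mathcal G(V)$ be the group of connection-preserving automorphisms of $P$ that cover either the identity or $\sigma$. Those covering the identity form the subgroup $\mathcal G_0(V)=\mathrm{Aut}(V,J)/\pm1$. An instanton on $S$ is such a $P$ together with an element of order two in $\mathcal G(V)$ covering $\sigma$. Its unbroken gauge group, modulo $\pm1$, is the centralizer of that element in $\mathcal G_0(V)$.

Take $g\in\mathcal G(V)$ covering $\sigma$. It acts on $V$, while $\sigma$ acts on spinors and $\sigma\times\hat\sigma$ acts on $U$. Each action is defined up to sign. The first and third use an identification of the cocycle $w_{ijk}$ with its pullback, which cancels in $V\otimes U$.

The product of the three actions takes the zero modes (5.1) at $y$ to those at $\hat\sigma(y)$. It preserves the $L^2$ metric, the projected connection and $\hat J$. The sign ambiguities disappear on the principal bundle $\hat P$ of $(\hat V,\hat J)$. We thus obtain a homomorphism
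$$\mathcal G(V)\to\mathcal G(\hat V) \tag{6.1}$$
that takes lifts of $\sigma$ to lifts of $\hat\sigma$.

This homomorphism is an isomorphism. On $\mathcal G_0$ it is bijective by (5.6). It is therefore enough to check that $\sigma$ lifts to $P$ whenever $\hat\sigma$ lifts to $\hat P$. The construction just given identifies the transform of $\sigma^*(V,J)$ with $\hat\sigma^*(\hat V,\hat J)$. If the latter is isomorphic to $(\hat V,\hat J)$, then section 5.2 gives $\sigma^*(V,J)\cong(V,J)$, as required.

It follows that (6.1) matches the involutions covering $\sigma$ with those covering $\hat\sigma$, together with their conjugacy classes and centralizers. So instantons on $S$ that are reduced on $X$ correspond bijectively to instantons on $\hat S$ that are reduced on $\hat X$. The charges are related by (1.2), and the unbroken gauge groups agree.

If $V$ is irreducible, $\mathcal G_0(V)$ is trivial. A lift of $\sigma$ is then unique and has order two. These vacua form the fixed locus $\mathcal M^\sigma$, a complex Lagrangian submanifold of complex dimension (3.4). The isometry of section 5.4 intertwines $\sigma$ and $\hat\sigma$, so it restricts to a holomorphic isometry
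$$\mathcal M^\sigma(X,w;\,n,m)\ \cong\ \mathcal M^{\hat\sigma}(\hat X,\hat w;\,m,n). \tag{6.2}$$

### 6.2. The topology of the dual surface

Antisymplectic involutions are classified up to deformation by Nikulin's invariants $(\rho,a,\delta)$ [25]. Here $\rho$ is the rank of $\Lambda^+$ and $2^a$ is the absolute value of its discriminant. The invariant $\delta$ is 0 if $c\cdot\sigma^*c$ is even for all $c\in\Lambda$, and 1 otherwise. The type $(10,10,0)$ acts freely. The type $(10,8,0)$ fixes two elliptic curves, and its quotient is a rational elliptic surface.

Since $\mathrm{ch}(U)$ is invariant under $\sigma\times\hat\sigma$, the map $\varphi$ intertwines the two involutions. The type of $\hat\sigma$ is therefore that of $\sigma^*$ acting on the lattice (4.6). To compute it, define two numbers:

- $\alpha=1$ if some class in $\Lambda^+$ has odd intersection with $w$, and $\alpha=0$ otherwise.
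- $\beta=1$ if $w$ has a lift $\xi\in\Lambda^+$ with $\xi^2\equiv0$ mod 8, and $\beta=0$ otherwise.

The lattice $\Lambda_w\cap\Lambda^+$ has index $2^\alpha$ in $\Lambda^+$. By (4.6) it has index $2^\beta$ in $\hat\Lambda^+$. Comparing discriminants gives
$$\hat\rho=\rho,\qquad \hat a=a+2\alpha-2\beta . \tag{6.3}$$
The function $c\cdot\sigma^*c$ is additive mod 2. Hence $\hat\delta=0$ exactly when it is even on $\Lambda_w$ and on one of the vectors $\xi/2$ in (4.6). This completes the proof of (C).

### 6.3. Enriques and rational surfaces

Let $S$ be an Enriques surface, and let $w$ be the pullback of a class $e\in H^2(S,\mathbf Z)$ that is nonzero modulo 2 and torsion. Pullback identifies $\Lambda^+$ with the even unimodular lattice $H^2(S,\mathbf Z)/\text{torsion}$, with its form doubled. So $w$ is even and $\alpha=0$. Every invariant lift of $w$ has square $2e^2$ mod 8. There are two cases.

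If $e^2\equiv2$ mod 4, then $\beta=0$ and $\hat\Lambda^+=\Lambda^+$. The dual is again an Enriques surface. This covers 496 of the 1023 classes.

If $e^2\equiv0$ mod 4, then $\beta=1$ and $\hat a=8$. The extra generator $\xi/2$ is invariant and has even square, so $\hat\delta=0$. For these 527 classes the dual is a rational elliptic surface, with $\mathbf Z_2$ orbifold structure along two fibers. Equivalences between Enriques surfaces themselves have been studied by equivariant methods in [26]. Here the dual involution acquires fixed curves.

These dualities are not empty. Take a general invariant metric, and $SO(3)$ instantons on $S$ with $w_2\equiv e$ and large instanton number $k=-p_1/4$. They exist by [24]. Their pullbacks are irreducible, since $w\neq 0$ and $X$ has no nonzero anti-self-dual integral classes. They have $n=1$ and $m=2k-2$. By (6.2), they correspond isometrically to $USp(4k-4)/\mathbf Z_2$ instantons on $\hat S$, and both moduli spaces have complex dimension $4k-3$.

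Rational surfaces are covered in the same way. For example, let $X$ be a double plane with $\Lambda^+=\mathbf Zh$ and $h^2=2$, so that $\sigma^*c=(c\cdot h)h-c$. Invariance of $w$ means that $w\cdot h$ is even, so $\alpha=0$. Odd multiples of $h$ have square 2 mod 8, so $\beta=0$. Thus $S=\mathbf P^2$ is dual to another $\mathbf P^2$, each with a sextic orbifold curve. The exchange of D3 and D7 branes on a rational surface, which was not found in [4], exists once the orbifold structure is kept and the $B$-field is even.
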